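\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{property}{Property}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Proof}{\noindent\textbf{Proof:} }
\newcommand{\QED}{\hfill\ensuremath{\square}\medskip}

\begin{document}

\title{Oldest-first packet dissemination has logarithmic delay\\ at every subcritical load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oldest-first forwarding is a basic model for the propagation of blocks in blockchain networks. Packets are born at the nodes of a network and must reach all nodes, and at each contact the sender passes on the oldest packet that the receiver lacks. On the complete graph with $N$ nodes and uniformly distributed sources, this discipline is known to be stable at every load $\lambda<1$. Gopalan and Stolyar conjectured that the expected steady-state delay, divided by the delay of a packet that has the network to itself, tends to a finite limit as $N\to\infty$. Even the boundedness of this slowdown has been open.

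We prove that the slowdown is bounded at every load $\lambda<1$. The expected delay is asymptotically at most $C(1-\lambda)^{-3}\log N$, with $C$ an absolute constant, and under every forwarding discipline it is asymptotically at least $\big(1+\frac{1}{2(1-\lambda)}\big)\log N$. We do not prove that the slowdown converges. Our method also yields a stability condition for arbitrary networks. For Poisson input with uniform sources it shows that every arrival rate below the conductance is stable, which improves the known conductance bound by a factor of order $\log N$.
\end{abstract}

\section{Introduction}
In blockchain systems and peer-to-peer streaming, a flow of packets has to be copied to every node of a network over links of limited capacity \cite{BMMPT,GSWV,GS,MT}. When a link becomes available, the sender must choose among the \emph{useful} packets, those that it holds and the receiver lacks. The Oldest-Useful (OU) discipline sends the oldest one. This is the natural choice for a blockchain, where a block refers to earlier blocks. On the complete graph with $N$ nodes, each making contacts at unit rate, an isolated packet reaches all nodes in time about $2\log N$. In steady state at least order $\log N$ packets are therefore in transit together, and the question is how much they delay one another.

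The existing results on OU concern mainly stability. Gopalan \textit{et al.}~\cite{GSWV} allowed general stationary input and proved stability for arrival rates up to order $\phi/\log N$, where $\phi$ is the conductance of the network. Gopalan and Stolyar~\cite{GS} showed that Random-Useful forwarding is maximally stable on every network, extending~\cite{MT}, and that OU is not. They also proved that OU is maximally stable in the \emph{symmetric} network, the complete graph with uniformly distributed sources. Their proof relies on the direct link from the source of a packet to each other node, and such a link is available only once in about $N$ time units. On the basis of simulations they conjectured that the \emph{slowdown} in the symmetric network, the ratio of the expected steady-state delay to that of an isolated packet, converges to a finite constant as $N\to\infty$.

We are not aware of any polylogarithmic bound on the delay of OU at a fixed positive load. Haeupler's bound for prioritized gossip~\cite{H12} is proportional to the maximum degree. Order-optimal results on the complete graph are available for network coding \cite{DMC,H11} and for other forwarding rules, such as those that favor the newest packet \cite{BMMPT,SHM}. Under OU a bound must depend on where the packets are born: with a single source the throughput is at most $1/\log N$, see Remark~\ref{rem:single}.

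In the present paper we prove that the slowdown of OU is bounded at every load $\lambda<1$. This determines the order of the delay and establishes the finiteness asserted in the conjecture. The existence of the limit remains open.

We first compare the network with an auxiliary system of counters. The comparison shows that, if many nodes are unable to get a new packet through to a given node, then the backlog of older packets at that node must end up well below the previous maximum. It builds on the observation, used in~\cite{H12}, that a node which is denied a packet receives a packet of higher priority instead. The result is a linear recursion in the age of the packets for the expected maximum backlog. On an arbitrary network this gives a sufficient stability condition in terms of cuts.

For logarithmic delays the counters have to be controlled over windows of length $O(\log N)$, simultaneously for all $2^N$ possible sets of blocked nodes. We achieve this by tracing contacts backward in time. Finally, we show that under any discipline the slowdown is bounded away from $1$ at each load, and diverges as $\lambda\uparrow1$.

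Section~2 contains the model, the comparison and the stability condition. The delay bound is proved in Section~3 and the lower bound in Section~4. Section~5 concludes.

\section{Dissemination model and sufficient stability condition}
We consider a set $V$ of $N\ge2$ nodes. Packets are born at node $i$ according to a Poisson process of rate $\lambda_i$. We write $\lambda(U)=\sum_{i\in U}\lambda_i$ and $\lambda=\lambda(V)>0$. For each ordered pair $(i,j)$, \emph{contacts} $i\to j$ occur according to a Poisson process of rate $c_{ij}$, and the links with $c_{ij}>0$ form a strongly connected graph. All these processes are independent. At a contact $i\to j$, node $j$ receives the oldest packet that $i$ holds and $j$ lacks, if there is one. The \emph{delay} of a packet is the time from its birth until all nodes hold it, at which point it is no longer in transit.

The sets of holders of the packets in transit, listed in order of age, form an irreducible countable Markov chain. We call the network \emph{stable} if this chain is positive recurrent. Unless stated otherwise, the network starts empty at time $0$.

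For $b\le t$, let $Q_j(b,t)$ be the number of packets born before time $b$ that node $j$ lacks at time $t$, and let
\[
Z(b,t)=\max_{j\in V}Q_j(b,t).
\]
We denote by $Z$ the steady-state version of the maximum backlog $Z(t,t)$. A contact is called \emph{$b$-free} if it carries no packet born before $b$. At a $b$-free contact after time $b$, the receiver holds every packet born before $b$ that the sender holds.

\begin{example}
Let three nodes hold the packets $\{1,3\}$, $\{1,2\}$ and $\{2\}$, numbered in order of birth, and let $b$ be the birth time of packet $3$. Then $(Q_1,Q_2,Q_3)=(1,0,1)$. A contact $1\to2$ carries packet $3$ and is $b$-free. A contact $1\to3$ carries packet $1$ and is not.
\end{example}

For $b\le s\le t$, let $U_v(b;s,t)$ be the set of nodes $i\ne v$ from which there is no chain $i\to\dots\to v$ of $b$-free contacts at increasing times in $(s,t]$. We think of these nodes as being blocked from $v$.

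\begin{property}\label{prop:blocked}
(i) The set $U_v(b;s,t)$ is determined by the contacts and by the birth times and sources of the packets born before $b$.
(ii) If $b'\le b$, then $U_v(b';s,t)\subseteq U_v(b;s,t)$.
(iii) A packet born at time $b$ at a node outside $U_v(b;s,t)$ is held by $v$ at time $t$.
\end{property}
\Proof Younger packets never affect older ones, which gives (i). A $b$-free contact is $b'$-free, which gives (ii). For (iii), follow a chain of $b$-free contacts from the source to $v$. At each of them the receiver either has the packet already, or it is the oldest useful packet and is transmitted. \QED

We now introduce the auxiliary system. Given $U\subseteq V$ and a starting time $s$, each node $j$ has a counter $h_j$, with $h_j(s)=\infty$ for $j\in U$ and $h_j(s)=0$ otherwise. At a contact $i\to j$, the counter $h_j$ increases by one if $h_i>h_j$, and otherwise nothing happens. Put
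\[
H(U;s,t)=\min_{j\in V}h_j(t).
\]
For each fixed $U$ this quantity depends only on the contacts in $(s,t]$. The update $h_j\mapsto\max\{h_j,\min\{h_j+1,h_i\}\}$ is monotone and commutes with adding a constant to all counters. Hence
\begin{equation}\label{eq:super}
H(U;s,t')\ge H(U;s,t)+H(U;t,t'),\qquad s\le t\le t'.
\end{equation}

\begin{lemma}\label{lem:compare}
For $b\le s\le t$ and $U=U_v(b;s,t)$,
\[
Q_v(b,t)\le Z(b,s)-H(U;s,t).
\]
\end{lemma}
\Proof Let $W(\tau)$ consist of $U$ and all nodes that can be reached from $U$ by a chain of $b$-free contacts in $(s,\tau]$. Then $v\notin W(t)$, so it suffices to show that
\[
h_j(\tau)\le Z(b,s)-Q_j(b,\tau)\qquad\text{for all }j\notin W(\tau).
\]
This holds at $\tau=s$, and we use induction over the contacts. The set $W$ only grows and each $Q_j(b,\cdot)$ only decreases. So we need only consider a contact $i\to j$ that raises $h_j$, such that equality holds for $j$ before the contact and $j\notin W$ after it. If this contact were $b$-free, then $i\notin W$, and
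\[
Z(b,s)-Q_i\ge h_i>h_j=Z(b,s)-Q_j.
\]
Node $i$ would then hold a packet born before $b$ that $j$ lacks, a contradiction. Hence the contact is not $b$-free and $Q_j$ decreases by one. \QED

Fix $\kappa\in(0,1)$. For $T,M\ge1$ and $0\le b\le s$, consider the window $(s,s+T]$ and the \emph{batch} of packets born in $[b-M,b)$. Write $U_v=U_v(b;s,s+T)$, and let $k_v$ be the number of packets of the batch that $v$ lacks at time $s+T$. By Property~\ref{prop:blocked}, all these $k_v$ packets have their source in $U_v$. Let $p(T,M)$ be the supremum over $b$ and $s$ of the probability that
\begin{equation}\label{eq:bad}
\frac{k_v}{M}>\kappa\,\frac{H(U_v;s,s+T)}{T}\qquad\text{for some }v\in V.
\end{equation}
The next lemma turns bounds on $p(T,M)$ into a bound on the backlog.

\begin{lemma}\label{lem:recursion}
Let $T_0,T_1,\ldots\ge1$, and define
\[
\eta_r=\sqrt{(\lambda^2+\lambda)\,p(T_r,T_{r+1})},\qquad \sigma_0=\lambda,\qquad\sigma_{r+1}=\kappa\sigma_r+\eta_r.
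\]
If $\sum_rT_r\sigma_r<\infty$, then the network is stable and $\E[Z]\le\sum_rT_r\sigma_r$.
\end{lemma}
\Proof Let $n$ be the size of the batch, and put
\[
\Delta=Z(b,s)-Z(b,s+T),\qquad\Delta'=Z(b,s+T)-Z(b-M,s+T).
\]
Then $\Delta\ge0$ and $0\le\Delta'\le n$. Choose $v$ with $Q_v(b,s+T)=Z(b,s+T)$. We have $\Delta'\le k_v$, and $\Delta\ge H(U_v;s,s+T)$ by Lemma~\ref{lem:compare}. Thus $\Delta'/M\le\kappa\Delta/T$ outside the event~\eqref{eq:bad}. Since $\E[n^2]\le(\lambda^2+\lambda)M^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:onestep}
\frac{\E[\Delta']}{M}\le\kappa\,\frac{\E[\Delta]}{T}+\sqrt{(\lambda^2+\lambda)\,p(T,M)}.
\end{equation}
For $b<0$ this is trivial, because $Z(b,\cdot)=0$.

Fix a horizon $L>0$, and for $a\ge0$ let
\[
z(a)=\frac1L\int_0^L\E[Z(s-a,s)]\,ds.
\]
Take $b=s-a$ in~\eqref{eq:onestep} and average over $s\in[0,L]$. The terms evaluated at time $s+T$ give integrals over $[T,L+T]$ whose integrands are nonnegative and vanish on $[0,T]$. Hence the average of $\E[\Delta]$ is at most $z(a)-z(a+T)$, and the average of $\E[\Delta']$ is at least $z(a+T)-z(a+T+M)$.

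Let $a_r=T_0+\dots+T_{r-1}$, with $a_0=0$. Clearly $z(a_0)-z(a_1)\le\lambda T_0$. Applying the averaged inequality with $(a,T,M)=(a_r,T_r,T_{r+1})$, we obtain by induction
\[
z(a_r)-z(a_{r+1})\le T_r\sigma_r.
\]
Since $z(a)=0$ for $a\ge L$, it follows that $z(0)\le\sum_rT_r\sigma_r$ for every $L$.

At most $NZ(s,s)$ packets are in transit at time $s$, and only finitely many states have a given number of packets. If the chain were not positive recurrent, $Z(s,s)$ would therefore tend to infinity in probability, contradicting the bound on $z(0)$. The bound on $\E[Z]$ follows from Fatou's lemma. \QED

For $S\subseteq V$, let $c(S)=\sum_{i\notin S,\,j\in S}c_{ij}$ be the total capacity into $S$.

\begin{proposition}\label{prop:stable}
The network is stable, with $\E[Z]<\infty$, if
\begin{equation}\label{eq:cut}
\lambda(V\setminus S)<\frac{c(S)}{|S|}\qquad\text{for all }\emptyset\ne S\subsetneq V.
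\end{equation}
In particular, if $\lambda_i=\lambda/N$ for all $i$, then it is stable whenever $\lambda$ is smaller than the conductance
\[
\phi=\min_{\emptyset\ne S\subsetneq V}\frac{N\,c(S)}{|S|(N-|S|)}.
\]
\end{proposition}
\Proof Choose $\kappa<1$ such that $\lambda(V\setminus S)\le\kappa^3c(S)/|S|$ for all $S$ in~\eqref{eq:cut}, and choose $\theta>0$ with $1-e^{-\theta}>\kappa\theta$. Fix $U\subsetneq V$ with $\lambda(U)>0$, and put $y_j=e^{-\theta h_j}$ and $Y=\sum_jy_j$. A contact $i\to j$ lowers $Y$ by at least $(1-e^{-\theta})(y_j-y_i)^+$. For $w\ge0$ the level set $S_w=\{j:y_j>w\}$ is disjoint from $U$, so
\[
\sum_{i,j}c_{ij}(y_j-y_i)^+=\int_0^1c(S_w)\,dw\ge\kappa^{-3}\lambda(U)\int_0^1|S_w|\,dw=\kappa^{-3}\lambda(U)Y.
\]
Hence $\E[Y(s+T)]\le N\exp\big(-(1-e^{-\theta})\kappa^{-3}\lambda(U)T\big)$. By Markov's inequality and a union bound over the finitely many sets $U$, we have
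\[
H(U;s,s+T)\ge\kappa^{-2}\lambda(U)T\qquad\text{for all }U,
\]
except with probability exponentially small in $T$.

Moreover, except with probability exponentially small in $M$, the batch contains at most $\lambda_iM/\kappa$ packets from each node $i$. On the intersection of these two events,
\[
k_v/M\le\lambda(U_v)/\kappa\le\kappa H(U_v;s,s+T)/T.
\]
So $p(T,M)$ decays exponentially in $\min\{T,M\}$, and Lemma~\ref{lem:recursion} applies with $T_r=r+1$. \QED

On the complete graph with all capacities equal to $c$, condition~\eqref{eq:cut} says that $\lambda_i<c$ for all $i$, which is the condition in~\cite{GS}. In the setting of~\cite{GSWV} each node contacts a uniformly chosen neighbor at unit rate. For Poisson input with uniform sources, Proposition~\ref{prop:stable} then shows that all networks with $\phi\ge\phi_0>0$ are stable at every rate $\lambda<\phi_0$. They are thus scalable in the sense of that paper.

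\begin{remark}\label{rem:single}
The factor $\log N$ in~\cite{GSWV} cannot be removed for arbitrary sources. Let $c_{ij}=1/N$ and let all packets be born at one node. The sets $G_m$ of holders of the $m$-th packet are then nested, with $G_0=V$, and $|G_m|$ increases at rate $|G_m|(|G_{m-1}|-|G_m|)/N$. Hence $\sum_{m\ge1}\sum_{y=1}^{|G_m|-1}1/y$ grows at rate at most $1$. Each delivered packet contributes at least $\log N$ to this sum, so the throughput is at most $1/\log N$.
\end{remark}

\section{Logarithmic delay in the symmetric network}
From now on $\lambda_i=\lambda/N$ with $0<\lambda<1$, and $c_{ij}=1/N$ for all $i,j$. This is the symmetric network of~\cite{GS} with time rescaled by a factor $N$. We include contacts $i\to i$, which have no effect, so that each node receives contacts at rate $1$ from uniformly distributed senders. The network is stable by Proposition~\ref{prop:stable}, and $D_N$ denotes the steady-state delay. An isolated packet has expected delay
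\[
\sum_{k=1}^{N-1}\frac{N}{k(N-k)}\sim2\log N.
\]

The set $U_v$ in~\eqref{eq:bad} depends on the contacts in the window, so we need a lower bound on $H(U;s,s+T)$ for all $U$ at once. A direct union bound fails, because a given node receives no contact at all with probability $e^{-T}$, which is far larger than $2^{-N}$. We shall instead relate the counter of a single node to the counters of a large set of nodes, for which a union bound is possible.

Write $\Lambda(u)=\log(e/u)$. Fix an absolute constant $u_0\in(0,1/2]$ such that
\begin{equation}\label{eq:u0}
128e\,u\Lambda(u)\le e^{-\Lambda(u)/2}\qquad\text{for }0<u\le u_0.
\end{equation}
Let $1/\epsilon$ be the smallest multiple of $4$ for which $\epsilon\le(1-\lambda)u_0/8$. Then $(1-\lambda)u_0/16\le\epsilon\le1/16$. Put
\[
\kappa=\frac{1+\lambda}{2},\qquad T=\frac{1000\log N}{\epsilon^2},\qquad J=\Big\lceil\frac{2\log N}{\log(1/\epsilon)}\Big\rceil.
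\]
Throughout this section $\lambda$ is fixed and $N$ is sufficiently large, depending on $\lambda$. For a Poisson variable $P$ with mean $\mu$ we use the standard bounds
\[
\PP(P\le\mu-y)\le e^{-\frac{y^2}{2\mu}},\qquad\PP(P\ge\mu+y)\le e^{-\frac{y^2}{2\mu+y}},\qquad\PP(P\ge m)\le\Big(\frac{e\mu}{m}\Big)^m.
\]

A \emph{backward path} starts at some node at time $T$ and moves backward in time. It \emph{meets} every contact whose receiver is its current node. At each such contact it either stays or \emph{jumps} to the sender. For $Y\subseteq V$, let $\nu(Y)$ be the number of contacts in $[0,T]$ with both sender and receiver in $Y$.

\begin{lemma}\label{lem:regular}
With probability at least $1-N^{-10}$, all of the following hold.
\begin{itemize}
\item[(a)] For every $t\in[0,T]$, every backward path with at most $J$ jumps meets at least $T-t-\epsilon T/2$ contacts during $[t,T]$.
\item[(b)] If $|Y|\le N/T^3$, then $\nu(Y)\le20|Y|$. If $N/T^3<|Y|\le N/T^{2/3}$, then $\nu(Y)\le\sqrt T\,|Y|$.
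\item[(c)] Let $G,X\subseteq V$ with $|X|\ge\epsilon N/T^{2/3}$, and let $I\subseteq[0,T]$ be an interval whose endpoints are multiples of $\epsilon T$. Then some node of $X$ receives at least $|G||I|/N-\epsilon T$ contacts from $G$ during $I$.
\item[(d)] For every nonempty $U$, in the auxiliary system started at time $0$, at least $N/2$ counters at time $T/4$ are greater than or equal to
\[
\ell(U)=\Big\lfloor\frac{T}{32\Lambda(|U|/N)}\Big\rfloor.
\]
\end{itemize}
\end{lemma}
\Proof (a) Extend the contact processes to negative times. Encode a path by its starting node and by the positions of its jumps in the sequence of contacts that it meets. For a fixed code, the contacts met form a Poisson process of rate $1$ in reversed time. Suppose that a path meets exactly $m<T-t-\epsilon T/2$ contacts during $[t,T]$. Then this Poisson process has at most $m$ points in an initial interval of length $m+\epsilon T/2<T$. For a fixed code and a fixed $m$, this has probability at most $e^{-\epsilon^2T/8}=N^{-125}$.

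Only jumps among the first $m\le T$ contacts matter, so there are at most $N(eT/J)^J$ relevant codes. Since $eT/J\le1000e\,\epsilon^{-3}\le\epsilon^{-6}$, this number is at most $\epsilon^{-6}N^{13}$. Summing over the codes and over $m$, we see that (a) fails with probability $O(N^{-100})$.

(b) This is the usual first-moment bound for sparse random graphs. There are at most $(eN/y)^y$ sets of size $y$, and for each of them $\nu(Y)$ is Poisson with mean $Ty^2/N$. If $y\le N/T^3$, then $Ty/N\le(y/N)^{2/3}$, and the probability that some set of size $y$ violates the bound is at most
\[
(eN/y)^y(y/N)^{40y/3}\le\big(e(y/N)^{12}\big)^y.
\]
The sum over these $y\ge1$ is $O(N^{-12})$. In the second range the corresponding probability is at most $(eT^3)^y(eT^{-1/6})^{y\sqrt T}\le e^{-y}$, and the sum over $y>N/T^3$ is $O(N^{-12})$ as well.

(c) The number of contacts from $G$ to $X$ during $I$ is Poisson with mean $|X||G||I|/N\le|X|T$. It falls short of its mean by $|X|\epsilon T$ with probability at most $\exp(-\epsilon^3NT^{1/3}/2)$. There are at most $4^N(1+1/\epsilon)^2$ choices of $G$, $X$ and $I$, and $T\to\infty$. So (c) fails with probability at most $e^{-N}$.

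(d) Fix $U$ with $|U|=x\ge1$ and write $\ell=\ell(U)$. Let $G_m=\{j:h_j\ge m\}$, so that $G_0=V$ and $G_m\supseteq U$. Define
\[
\Phi=\sum_{m=1}^{\ell}\ \sum_{y=|G_m|}^{N-1}\frac1y,\qquad\text{so that}\qquad\Phi(0)\le\ell\,\Lambda(x/N)\le T/32.
\]
The size of $G_m$ increases by one at rate $|G_m|(|G_{m-1}|-|G_m|)/N$, and such a step lowers $\Phi$ by $1/|G_m|\le1/x$. Since $1-e^{-w}\ge w/2$ on $[0,1]$, the drift of $e^{x\Phi}$ is at most
\[
-e^{x\Phi}\,\frac x2\sum_{m=1}^{\ell}\frac{|G_{m-1}|-|G_m|}{N}=-e^{x\Phi}\,\frac x2\Big(1-\frac{|G_\ell|}{N}\Big).
\]
Hence $e^{x\Phi(t)+xt/4}$, stopped when $|G_\ell|\ge N/2$, is a supermartingale. As $\Phi\ge0$,
\[
\PP\big(|G_\ell(T/4)|<N/2\big)\le e^{x(T/32-T/16)}=e^{-xT/32}.
\]
There are at most $N^x$ sets of size $x$, so (d) fails with probability $O(N^{-30})$. \QED

The next lemma is the main estimate, and its proof is deterministic. Let
\[
\gamma(u)=\max\Big\{u-3\epsilon,\ \frac{1}{64\Lambda(u)}\Big\}.
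\]
The first term allows loads close to $1$. The second term is needed for small blocked sets, where it is much larger than $u$.

\begin{lemma}\label{lem:uniform}
If (a)--(d) of Lemma~\ref{lem:regular} hold, then
\[
H(U;0,T)\ge\gamma(|U|/N)\,T\qquad\text{for every nonempty }U\subseteq V.
\]
\end{lemma}
\Proof Fix $U$ and $v\notin U$, and write $u=|U|/N$. Call a contact \emph{active} if it raises the counter of its receiver, and \emph{passive} otherwise. At a passive contact the counter of the sender is at most that of the receiver. We consider backward paths from $v$ that jump only at passive contacts. If such a path reaches node $j$ at time $t$, then
\begin{equation}\label{eq:path}
h_v(T)\ge h_j(t)+\#\{\text{active contacts met during }(t,T]\}.
\end{equation}

We first grow a large set of endpoints of such paths. Put
\[
J_1=\Big\lceil\frac{\log N}{\log(1/\epsilon)}\Big\rceil,\qquad J_2=\lceil3\log_2T\rceil.
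\]
Let $K_r=20/\epsilon$ for $1\le r\le J_1$, and $K_r=\lceil2\sqrt T\,\rceil$ for $J_1<r\le J_1+J_2$. For large $N$,
\begin{equation}\label{eq:budget}
J_1+J_2\le J,\qquad\sum_rK_r\le\epsilon T/2.
\end{equation}
We construct sets $Y_0\subseteq Y_1\subseteq\cdots$, where each $j\in Y_r$ is equipped with a path that reaches $j$ at some time $t_j$. We start with $Y_0=\{v\}$ and $t_v=T$. In round $r$, for each $j\in Y_{r-1}$, prolong the path of $j$ without jumps until it has met $K_r$ further passive contacts. Add the senders of these contacts to $Y_{r-1}$ to obtain $Y_r$. Each new node is equipped with a path that jumps to it at one of these contacts, and old nodes keep their original paths. By induction, the paths of $Y_r$ have at most $r$ jumps and meet at most $K_1+\dots+K_r$ passive contacts.

Suppose that some prolongation reaches time $0$ before it has met the required number of passive contacts. By (a) and~\eqref{eq:budget} it then meets at least $(1-\epsilon)T$ active contacts. So~\eqref{eq:path} gives $h_v(T)\ge(1-\epsilon)T\ge\gamma(u)T$, as required.

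Otherwise all $J_1+J_2$ rounds are completed, and $\nu(Y_r)\ge K_r|Y_{r-1}|$ in each of them. If $|Y_{J_1}|\le N/T^3$, then (b) gives $|Y_r|\ge|Y_{r-1}|/\epsilon$ for all $r\le J_1$, and hence $|Y_{J_1}|\ge N$, a contradiction. Thus $|Y_{J_1}|>N/T^3$. If the final set had at most $N/T^{2/3}$ nodes, then by (b) each of the last $J_2$ rounds would at least double the size, which would give more than $N$ nodes. So the final set has more than $N/T^{2/3}$ nodes.

By the pigeonhole principle, it has a subset $X$ with $|X|\ge\epsilon N/T^{2/3}$ such that all times $t_j$, $j\in X$, lie in one interval $[\tau,\tau+\epsilon T]$, where $\tau$ is a multiple of $\epsilon T$. By (a) and~\eqref{eq:budget}, the path of $j$ meets at least $T-t_j-\epsilon T$ active contacts. Counters do not decrease, so~\eqref{eq:path} yields
\begin{equation}\label{eq:reduce}
h_v(T)\ge h_j(\tau)+(T-\tau-2\epsilon T)^+\qquad\text{for all }j\in X.
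\end{equation}

Now apply (c) with $G=U$ and $I=[0,\tau]$. Every contact from $U$ raises a finite counter, so some $j\in X$ has $h_j(\tau)\ge u\tau-\epsilon T$. Then~\eqref{eq:reduce} gives
\[
h_v(T)\ge u\tau+T-\tau-3\epsilon T\ge(u-3\epsilon)T.
\]

It remains to show that $h_v(T)\ge\ell(U)$. This suffices because $T\ge32\Lambda(u)$, and hence $\ell(U)\ge T/(64\Lambda(u))$. Note that $\ell(U)\le T/32$. If $\tau\le T/2$, the claim is immediate from~\eqref{eq:reduce}. If $\tau>T/2$, apply (c) with $I=[T/4,T/2]$ and with $G$ the set of at least $N/2$ nodes given by (d). Some $j\in X$ receives at least $T/8-\epsilon T\ge\ell(U)$ contacts from $G$ during $I$. Each of them raises $h_j$ as long as $h_j<\ell(U)$. Hence $h_j(\tau)\ge\ell(U)$, and~\eqref{eq:reduce} completes the proof. \QED

We next use the randomness of the sources to bound the probability of~\eqref{eq:bad}. The second bound below uses only direct links, as in~\cite{GS}, and serves to control very old packets.

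\begin{lemma}\label{lem:sampling}
For all $M\ge T$ we have $p(T,M)\le N^{-8}$. For all $T',M\ge1$ we have
\[
p(T',M)\le2N^2\exp\Big(-\frac{\epsilon^2\min\{T',M\}}{3N}\Big).
\]
\end{lemma}
\Proof Fix $v$ and $x\in\{1,\dots,N\}$, and put $u=x/N$. Condition on all contacts, all birth times, and the sources of the packets born before $b-M$. Let $b_1<\dots<b_n$ be the birth times in the batch. The corresponding sources $i_1,\dots,i_n$ are still independent and uniform.

By Property~\ref{prop:blocked}, the set $U^{(l)}=U_v(b_l;s,s+T)$ is determined by $i_1,\dots,i_{l-1}$ and is contained in $U_v$. Moreover, $v$ can lack packet $l$ at time $s+T$ only if $i_l\in U^{(l)}$. On the event $|U_v|=x$ we therefore have
\[
k_v\le\sum_{l=1}^n\mathbf 1\{i_l\in U^{(l)},\ |U^{(l)}|\le x\}.
\]
Given $i_1,\dots,i_{l-1}$, the $l$-th term equals $1$ with probability at most $u$. So the sum is stochastically dominated by a binomial variable with parameters $n$ and $u$. After removing the conditioning, it is dominated by a Poisson variable $P_u$ with mean $\lambda uM$.

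If $U_v$ is empty, then $k_v=0$. Applying Lemmas~\ref{lem:regular} and~\ref{lem:uniform} to the window $(s,s+T]$, we obtain
\[
p(T,M)\le N^{-10}+N^2\max_{1/N\le u\le1}\PP\big(P_u\ge\kappa\gamma(u)M\big).
\]
For $u\le u_0$, put $m=M/(128\Lambda(u))\le\kappa\gamma(u)M$. By~\eqref{eq:u0},
\[
\PP(P_u\ge m)\le\big(128e\,u\Lambda(u)\big)^m\le e^{-M/256}.
\]
For $u>u_0$ we have $\kappa\gamma(u)-\lambda u\ge(1-\lambda)u_0/2-3\epsilon\ge\epsilon$, so the probability is at most $e^{-\epsilon^2M/3}$. Both bounds are at most $N^{-300}$ when $M\ge T$. This proves the first claim.

For the second claim, outside an event of the stated probability, every ordered pair has at least $(1-\epsilon)T'/N$ contacts in the window, and the batch contains at most $(\lambda+\epsilon)M/N$ packets from each node. With $u=|U_v|/N$, we then have $H(U_v;s,s+T')\ge(1-\epsilon)uT'$ and $k_v\le(\lambda+\epsilon)uM$. Since $\lambda+\epsilon\le\kappa(1-\epsilon)$, the event~\eqref{eq:bad} does not occur. \QED

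\begin{lemma}\label{lem:backlog}
As $N\to\infty$, we have $\E[Z]\le2T/(1-\lambda)+o(1)$.
\end{lemma}
\Proof Apply Lemma~\ref{lem:recursion} with $T_r=T$ for $r\le N$ and $T_r=rN$ for $r>N$. By Lemma~\ref{lem:sampling},
\[
\eta_r\le2N^{-4}\quad(r\le N),\qquad\eta_r\le2Ne^{-\epsilon^2r/6}\quad(r>N).
\]
We have $\sigma_r=\lambda\kappa^r+\sum_{l<r}\kappa^{r-1-l}\eta_l$, and $T_r\le rN$ for all $r\ge1$. Therefore
\[
\sum_rT_r\sigma_r\le\frac{T}{1-\kappa}+N\sum_{r>N}r\kappa^r+\frac{N}{(1-\kappa)^2}\sum_{l\ge0}(l+1)\eta_l.
\]
The last two terms tend to zero, and $1-\kappa=(1-\lambda)/2$. \QED

Lemma~\ref{lem:backlog} bounds the backlog of each node. The delay also accounts for the fact that different nodes may lack different packets, and a second application of Lemma~\ref{lem:uniform} deals with this.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, in the symmetric network under OU and for every $\lambda\in(0,1)$,
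\[
\limsup_{N\to\infty}\frac{\E[D_N]}{\log N}\le\frac{C}{(1-\lambda)^3}.
\]
In particular, at every subcritical load the slowdown is bounded uniformly in $N$.
\end{theorem}
\Proof Tag a packet that is born at time $0$ in steady state, and let $B=Z(0,0)$ be the maximum backlog of older packets. Since arrivals are Poisson, $B$ is distributed as $Z$. The source of the tagged packet is uniform and independent of the older packets and the contacts. Property~\ref{prop:blocked} and Lemma~\ref{lem:compare} are sample-path statements and remain valid in this setting.

Call a window $((l-1)T,lT]$ \emph{good} if its contacts satisfy the conclusion of Lemma~\ref{lem:uniform}. The windows are good independently, each with probability at least $1/2$. Let $\tau_m$ be the end of the $m$-th good window, with $\tau_0=0$, and write $u_v=|U_v(0;0,\tau_m)|/N$. If $u_v>0$, then Lemma~\ref{lem:compare} and~\eqref{eq:super} give $B\ge mT/(64\Lambda(u_v))$. In all cases,
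\[
u_v\le\exp\Big(1-\frac{mT}{64(B+1)}\Big)\qquad\text{for all }v.
\]
By Property~\ref{prop:blocked}, given the older packets and the contacts, the right side also bounds the expected fraction of nodes that lack the tagged packet at time $\tau_m$.

Let $m^*$ be the first $m\ge1$ such that at least $N/2$ nodes hold the tagged packet at time $\tau_m$. Markov's inequality gives
\[
\E[m^*]\le1+\sum_{m\ge1}2\,\E\Big[\exp\Big(1-\frac{mT}{64(B+1)}\Big)\Big]\le1+\frac{350(\E[B]+1)}{T}.
\]
The increment $\tau_{m+1}-\tau_m$ is independent of the history up to $\tau_m$ and has mean at most $2T$. Hence
\[
\E[\tau_{m^*}]\le2T+700(\E[B]+1).
\]

After the stopping time $\tau_{m^*}$, every node receives contacts at rate at least $1/2$ from the nodes that hold the tagged packet at that time. Each such contact delivers the tagged packet or an older one, unless the receiver already has the tagged packet. So $B+1$ of these contacts suffice. The time $\Gamma_j$ until node $j$ has received them satisfies $\E[e^{\Gamma_j/4}\mid B]\le2^{B+1}$. By Jensen's inequality,
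\[
\E\big[\max_j\Gamma_j\mid B\big]\le4\log(N2^{B+1})\le4\log N+3(B+1).
\]
Altogether,
\[
\E[D_N]\le2T+703(\E[Z]+1)+4\log N.
\]
The asserted bound follows from Lemma~\ref{lem:backlog}, since $\epsilon\ge(1-\lambda)u_0/16$.

Finally, for each fixed $N$, Little's law and Proposition~\ref{prop:stable} give $\E[D_N]\le N\E[Z]/\lambda<\infty$. So the slowdown is bounded over all $N\ge2$. \QED

\section{Lower bound for the expected delay}
In this section we show that the order $\log N$ in Theorem~\ref{thm:main} is optimal, and that the constant must diverge as $\lambda\uparrow1$. The reason is that some node receives unusually few contacts over a period of logarithmic length.

Let $\xi$ be the unique solution in $(0,1)$ of $\lambda\log(1/\xi)=1-\xi$. Then $\lambda$ is the logarithmic mean of $\xi$ and $1$, so $\xi<\lambda\le(1+\xi)/2$.

\begin{proposition}\label{prop:lower}
Consider the symmetric network in steady state under any nonanticipating discipline that transmits at most one packet per contact. Then
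\[
\liminf_{N\to\infty}\frac{\E[D_N]}{\log N}\ge1+\frac1{1-\xi}\ge1+\frac{1}{2(1-\lambda)}.
\]
\end{proposition}
\Proof Fix $\delta\in(0,1)$ and put
\[
\beta=1-\xi+\xi\log\xi=\frac{(1-\xi)(\lambda-\xi)}{\lambda},\qquad t_0=(1-\delta)\log N,\qquad t_1=\frac{t_0}{\beta}.
\]
Each node sends at rate at most $1$. Hence a packet born during $[0,t_0]$ has on average at most $e^{t_0}=N^{1-\delta}$ holders at time $t_0$. The expected number of births during $[0,t_0+t_1]$ is $O(\log N)$. With probability tending to one, there are therefore at least $N/2$ nodes that hold none of these packets at time $t_0$ and are the source of none of them.

The contacts during $(t_0,t_0+t_1]$ are independent of this set of nodes. By Cram\'er's theorem, a given node receives at most $\xi t_1$ of these contacts with probability $e^{-(\beta+o(1))t_1}=N^{-1+\delta+o(1)}$, independently across nodes. So with probability tending to one this happens for some node in the set. At time $t_0+t_1$ that node lacks at least $(\lambda-o(1))(t_0+t_1)-\xi t_1$ packets.

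The expected number of packets in transit is thus at least
\[
(1-o(1))\big(\lambda t_0+(\lambda-\xi)t_1\big)=(1-o(1))\,\lambda t_0\Big(1+\frac1{1-\xi}\Big).
\]
By Little's law it equals $\lambda\E[D_N]$. Letting $\delta\downarrow0$ gives the first inequality, and the second follows from $1-\xi\le2(1-\lambda)$. \QED

Since $\xi>0$, the first bound exceeds $2$. At every positive load, the slowdown of every such discipline is therefore bounded away from $1$ for large $N$.

\section{Conclusion}
We have shown that in the symmetric network the expected delay of Oldest-Useful forwarding is of order $\log N$ at every load below capacity. All limit points of the slowdown lie between $\frac12+\frac1{4(1-\lambda)}$ and $C(1-\lambda)^{-3}$. At each fixed load, OU is thus within a constant factor of the best forwarding discipline, although its throughput on the same graph vanishes as $N\to\infty$ when there is a single source. The underlying comparison also gave the stability condition~\eqref{eq:cut} for arbitrary networks.

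Several questions remain. We have not proved that the slowdown converges, nor the stronger conjecture in~\cite{GS} that the normalized delay profile converges. The correct power of $1/(1-\lambda)$ lies between $1$ and $3$. Finally, Lemmas~\ref{lem:compare} and~\ref{lem:recursion} hold on any network, so an analogue of Lemma~\ref{lem:uniform} for graphs of given conductance would be the main step toward logarithmic delay bounds on such graphs.

\end{document}
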